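\documentclass[leqno,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\K{\mathbb K}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\sg{\sigma}\def\ep{\varepsilon}\def\om{\omega}
\def\Seq{\mathrm{Seq}}\def\td{\mathrm{td}}\def\iso{\mathrm{iso}}
\def\ad{\mathrm{ad}\,}\def\Lie{\mathrm{Lie}\,}\def\Aut{\mathrm{Aut}}

\title{The Skolem--Mahler--Lech theorem for holonomic sequences\\
Isotriviality and Galois conjugation}
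\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubel asked whether the zeros of a sequence satisfying a linear recurrence with polynomial
coefficients form a finite union of arithmetic progressions, up to a finite set.
We prove two results on this problem, both in arbitrary order.
The first settles the function field case: the answer is positive for every equation whose
Picard--Vessiot ring has no isotrivial part, that is, no part coming from equations with
algebraic coefficients. The second applies to algebraic coefficients as well.
If an equation of order $r$ with large Galois group has a nonzero solution with infinitely many
zeros, then its adjoint module has fewer than $r$ conjugates over the field of its exponents at
infinity. The case of rational coefficients remains open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

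\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We prove two results on the zeros of the solutions of a recurrence
\[
a_r(n)u(n+r)+\dots+a_1(n)u(n+1)+a_0(n)u(n)=0,
\]
where the $a_i$ are polynomials over a field of characteristic zero. The first extends the
Skolem--Mahler--Lech theorem to all such equations that have no isotrivial part. The second
treats equations with algebraic coefficients that have enough Galois conjugates.

When the $a_i$ are constant, the zeros of $u$ form a finite union of arithmetic progressions and
a finite set. Rubel \cite[Problem 16]{Rub} asked if this remains true in general.
B\'ezivin \cite{Bez} and Methfessel \cite{Met} obtained the statement with a set of density zero
in place of the finite set (see also \cite{BGT}). Bell, Burris and Yeats \cite{BBY} answered the
question when $a_0$ and $a_r$ are constant, and we refer to them for earlier partial results.
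Their $p$-adic method needs a prime modulo which the recurrence is invertible at every integer,
so it breaks down as soon as $a_0a_r$ has a rational root. Kadets and Mangoubi \cite{KM} have
recently treated a special case coming from the Legendre polynomials, by $2$-adic interpolation.
Wibmer \cite{Wib} showed that Rubel's problem is equivalent to the existence of Picard--Vessiot
extensions in the ring of sequences, and to a case of the dynamical Mordell--Lang conjecture.
Ghioca and Xie \cite{GX} solved these problems when the shift is replaced by a rational map of
degree at least $2$. The case of the shift is discussed as an open conjecture in \cite[\S2]{Xie}.

Let $R_A$ be the Picard--Vessiot ring of a system $\sg Y=AY$, realized in the ring of sequences.
Its \emph{isotrivial part} $R_A^\iso$ consists of the elements that are linear combinations,
with rational function coefficients, of holonomic sequences of algebraic numbers. Let $N_A$ be
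the identity component of the Galois group of $R_A$ over $R_A^\iso$. We show that $u$ and $g(u)$
have the same zeros, up to a finite set, for all $u\in R_A$ and $g\in N_A$
(see Theorem \ref{thm:main}). We also obtain the following (see \S\ref{subsubsec:zeros}):
\begin{itemize}
\item Rubel's question has a positive answer for all elements of $R_A$ if and only if it has one
for all elements of $R_A^\iso$;
\item it has a positive answer, unconditionally, if $R_A^\iso$ contains only interlacings of
rational functions, and the two problems of \cite{Wib} are then solved for $A$;
\item if $N_A$ acts irreducibly, every nonzero solution has finitely many zeros.
\end{itemize}
No assumption is made on the singularities, on the characteristic roots, or on reduction modulo a
prime.

Differentiating with respect to a parameter in order to isolate an isotrivial obstruction is the
idea of Manin \cite{Man} and Buium \cite{Bui}. The determinants we use play the role of the
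Wronskians of Brownawell and Masser \cite{BM}. The derivatives of a fundamental matrix solve the
prolonged systems that underlie the parameterized Galois theory of \cite{HS}. As in \cite{DVH},
we handle the prolongations one at a time, by ordinary Picard--Vessiot theory over algebraically
closed constants. The point of our proof is the following. A solution is a sum of asymptotic
series multiplied by exponential factors, whose oscillations we cannot control. Once everything
is expanded in powers of the parameter, the same finitely many factors serve at all orders, and
they can be absorbed in the constants.

In the second part, Galois conjugates take the place of derivatives. We prove that solutions of
$r$ independent equations of order $r$, with the same exponents at infinity, have finitely many
common zeros (see Theorem \ref{thm:common}). Suppose for instance that the Galois group of an
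equation contains $SL_r$, and that some nonzero solution has infinitely many zeros. Then (see
Theorem \ref{thm:large}):
\begin{itemize}
\item the adjoint module of the equation is defined over $\overline\Q(x)$;
\item it has at most $r-1$ conjugates over a field of exponents of the equation.
\end{itemize}
We also give a criterion that can be read on the singularities (see Corollary \ref{cor:sing}),
and examples of every order in which no solution dominates the others.

We do not solve Rubel's problem in full. In particular, our results give nothing new for a
recurrence with coefficients in $\Q[n]$.

\subsection*{Vocabulary of holonomic sequences}

Throughout, $k=\overline\Q\subset\C$, and $K$ is an algebraically closed field containing $k$.
We write $\Seq_K$ for the ring of sequences $\N\to K$, two sequences being identified when they
agree for large $n$. The shift $\sg$ is an automorphism of $\Seq_K$. It acts on the subfield
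$K(x)$ by $x\mapsto x+1$. The \emph{zero set} $Z(u)$ of $u\in\Seq_K$ is defined up to a finite
set. We say that $u$ has the \emph{SML property} if $Z(u)$ is a finite union of arithmetic
progressions, up to a finite set.

A \emph{system} is a matrix $A\in GL_r(K(x))$, standing for the equation $\sg Y=AY$. A
\emph{fundamental matrix} is an invertible solution in some difference ring. An \emph{operator of
order $r$} is an expression $L=\sum_{i=0}^ra_i\sg^i$, with $a_i\in K[x]$ and $a_0a_r\neq0$. We
identify it with its companion system. The solutions of operators in $\Seq_K$ are the
\emph{holonomic} sequences. A system is \emph{irreducible} if no proper nonzero space of row
vectors over $K(x)$ is stable under $\ell\mapsto\sg(\ell)A$.

If $Z$ is a matrix with entries in an extension of a field $E$, then $\td(Z/E)$ is the
transcendence degree over $E$ of the field generated by these entries.

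\section{Zeros and isotriviality}

\subsection{Picard--Vessiot theory in the ring of sequences}

\subsubsection{Picard--Vessiot rings and groups}

Every system $A$ has a fundamental matrix $Y\in GL_r(\Seq_K)$. We set
$R_A=K(x)[Y,\det Y^{-1}]$. This ring does not depend on $Y$, and its elements are holonomic.

\begin{prop}[Chapter 1 and Proposition 4.1 in \cite{vdPS}; see also \S2 in \cite{Wib}]
\label{prop:PV}~
\begin{enumerate}
\item The ring $R_A$ has no nontrivial $\sg$-stable ideal. Its $K(x)$-automorphisms commuting
with $\sg$ are the maps $Y\mapsto Yg$, for $g$ in a closed subgroup $G_A\subset GL_r(K)$.
\item The scheme $X_A=\mathrm{Spec}\,R_A\subset GL_r$ is a $G_A$-torsor over $K(x)$. Thus, if $P$
is a point of $X_A$ with values in a field $E\supset K(x)$, then $X_A=P\,G_A$ over $E$.
\item The group $G_A/G_A^\circ$ is cyclic, say of order $l$. Let $\mathbf 1_i$ be the indicator
function of $i+l\N$. Then $R_A$ is the product of the $l$ domains $\mathbf 1_iR_A$, and the ring
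of invariants of $G_A^\circ$ is $\bigoplus_iK(x)\mathbf 1_i$.
\item The tensor category of difference modules generated by $A$ is equivalent to the category of
representations of $G_A$. In particular, $A$ is irreducible if and only if $G_A$ is.
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk:base}
If $K_1\subset K$, the map $\Seq_{K_1}\otimes_{K_1}K\to\Seq_K$ is injective. Hence $R_A$ and
$G_A$ commute with extension of constants. In particular, $\dim G_A$ does not depend on the
algebraically closed field in which we embed a field containing the coefficients of $A$.
\end{rmk}

\subsubsection{The isotrivial part}

For two systems $A$ and $B$, the group $G_{A\oplus B}\subset G_A\times G_B$ maps onto both
factors. We set
\[
N_{A|B}=\{g\in G_A:\ (g,1)\in G_{A\oplus B}\}.
\]
This is a normal subgroup of $G_A$, of dimension $\dim G_{A\oplus B}-\dim G_B$. The invariants of
$N_{A|B}\times1$ in $R_{A\oplus B}$ form the ring of a $G_B$-torsor containing $R_B$, so they are
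equal to $R_B$. Therefore the invariants of $N_{A|B}$ in $R_A$ are $R_A\cap R_B$.

We have $N_{A|B\oplus B'}\subset N_{A|B}\cap N_{A|B'}$. So, among the systems $B$ with
coefficients in $k(x)$, there is one for which $N_{A|B}$ is the smallest.

\begin{defn}\label{defn:iso}
For such a $B$, we set $N_A=N_{A|B}^\circ$ and $R_A^\iso=R_A\cap R_B$. We call $R_A^\iso$ the
\emph{isotrivial part} of $R_A$. We say that $A$ \emph{has no isotrivial part} if
$N_A=G_A^\circ$.
\end{defn}

Thus $R_A^\iso$ consists of the elements of $R_A$ that are $K(x)$-linear combinations of
holonomic sequences with values in $k$. It is the ring of a torsor under $G_A/N_{A|B}$. Hence it
is reduced, finitely generated over $K(x)$, and equidimensional of dimension $\dim G_A-\dim N_A$.
The system has no isotrivial part if and only if $R_A^\iso=\bigoplus_iK(x)\mathbf 1_i$.

In the next lemma, the field $\cU$ is allowed to have new constants.

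\begin{lemma}\label{lem:lower}
Let $Z$ and $W$ be fundamental matrices of $A$ and $B$, with entries in a difference field
$\cU\supset K(x)$. Then $\td(Z/K(x)(W))\geq\dim N_{A|B}$.
\end{lemma}

\begin{proof}
Let $D=A\oplus B$, let $P$ be a block diagonal fundamental matrix of $D$ in $\Seq_K$, and let $X$
be a block diagonal matrix of indeterminates, with $\sg X=DX$. Let $\cZ$ be the Zariski closure of
$(Z,W)$ over $K(x)$. Its ideal $\mathfrak q\subset K(x)[X,\det X^{-1}]$ is $\sg$-stable.

The matrix $U=P^{-1}X$ is fixed by $\sg$, and $R_D[X,\det X^{-1}]=R_D\otimes_KK[U,\det U^{-1}]$.
Since $R_D$ has no nontrivial $\sg$-stable ideal and its constants are $K$, every $\sg$-stable
ideal of this ring is generated by an ideal of $K[U,\det U^{-1}]$ \cite[Lemma 1.11]{vdPS}. Let
$\cZ_0$ be the $K$-scheme obtained in this way from $\mathfrak q$. An element $g\in G_D$ fixes $X$
and sends $U$ to $g^{-1}U$. So $\cZ_0$ is stable under left multiplication by $G_D$.

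Choose a $K(x)$-homomorphism from $R_D$ to an algebraic closure of $\cU$, and let $P'$ be the
image of $P$. Over this field, $\cZ=P'\cZ_0$. Hence $\cZ$ is stable under left multiplication by
$P'(N_{A|B}\times1)P'^{-1}$, which does not change the second block. The fiber of $\cZ$ over $W$
therefore has dimension at least $\dim N_{A|B}$, and this dimension is $\td(Z/K(x)(W))$.
\end{proof}

\subsection{Asymptotic solutions}

For an integer $p\geq1$, let $\widehat\cA=\C((x^{-1/p}))[\log x]$, with the natural action of
$\sg$. Its elements are the series $\hat f=\sum_sP_s(\log x)x^{-s}$, where $s\in\frac1p\Z$ is
bounded below and the $P_s$ are polynomials of bounded degree. Let $\cA\subset\Seq_\C$ be the ring
of sequences $f$ for which there is such a series with
\[
f(n)-\sum_{s\leq M}P_s(\log n)n^{-s}=O(n^{-M})\quad\text{for all }M.
\]
The map $f\mapsto\hat f$ is a morphism of difference rings over $\C(x)$. It is surjective: to
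lift a series, truncate it at an order that tends to infinity slowly with $n$. The elements of
its kernel are called \emph{flat}. If $\hat f$ is a nonzero element of $\C((x^{-1/p}))$, then $f$
is a unit of $\cA$. By looking at the leading term, we also see that
\begin{equation}\label{eq:nonzero}
\hat f\neq0\quad\Longrightarrow\quad f(n)\neq0\text{ for all large }n.
\end{equation}
For sequences indexed by $n\geq n_1$, we set $\|f\|_M=\sup_{n\geq n_1}n^M|f(n)|$.

\begin{lemma}\label{lem:scalar}
Let $h\in\cA$ be such that $\hat h\in\C((x^{-1/p}))^*$.
\begin{enumerate}
\item The operator $\sg-\hat h$ is surjective on $\widehat\cA$.
\item There are constants $M_0$ and $C_M$ with the following property. For all large $n_1$, the
operator $\sg-h$ has a linear right inverse $\Gamma$, defined on the sequences with
$\|f\|_{M_0+1}<\infty$, such that $\|\Gamma f\|_M\leq C_M\|f\|_{M+1}$ for all $M\geq M_0$.
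\item The operator $\sg-h$ is surjective on $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v$ be the valuation in $1/x$. The operator $\sg-1$ raises $v$ by at least $1$ and does not
raise the degree in $\log x$. If $v(\hat h-1)<1$, we can therefore invert
$\sg-\hat h=(\sg-1)-(\hat h-1)$ by a geometric series. Otherwise $\hat h=1+a/x+\cdots$, and
\[
(\sg-\hat h)\big(x^{-s}P(\log x)\big)=x^{-s-1}\big(P'-(s+a)P\big)(\log x)+\cdots,
\]
where the omitted terms have higher valuation and degree at most $\deg P$. The map
$P\mapsto P'-(s+a)P$ is surjective, and inverting it raises the degree only for $s=-a$. So we can
solve term by term, with bounded degree in $\log x$.

2. We have $\log|h(n)|=\mu\log n+\sum_{i=0}^{p-1}c_in^{-i/p}+O(1/n)$, with $\mu$ and the $c_i$
real. Hence $n\log|h(n)|$ is either bounded below or tends to $-\infty$.

In the first case, there is $c\geq0$ such that $|h(j)|\geq(j/(j+1))^c$ for large $j$. We set
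\[
\Gamma f(n)=-\sum_{m\geq n}\frac{f(m)}{h(n)\cdots h(m)}.
\]
As $|h(n)\cdots h(m)|^{-1}\leq((m+1)/n)^c$, the estimate holds for $M\geq c+1$.

In the second case, we set
\[
\Gamma f(n)=\sum_{n_1\leq m<n}f(m)\,h(m+1)\cdots h(n-1).
\]
For each $M$, we have $|h(j)|\leq(j/(j+1))^{M+1}$ for all but finitely many $j$. So the product
of the $h(j)$ in this sum is $O(((m+1)/n)^{M+1})$, with a constant independent of $m$, $n$ and
$n_1$. The estimate follows.

3. Solve the equation in $\widehat\cA$, lift the solution to $\cA$, and correct the flat error
with $\Gamma$, which preserves flatness.
\end{proof}

\begin{defn}
A \emph{type} of a system $A\in GL_r(\C(x))$ is a diagonal matrix
$\hat g\in GL_r(\C((x^{-1/p})))$, for some $p$, such that $A\hat H=\sg(\hat H)\hat g$ for some
$\hat H\in GL_r(\widehat\cA)$.
\end{defn}

Every system has a type. Indeed, it becomes upper triangular after a gauge transformation over
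$\C((x^{-1/p}))$, for a suitable $p$ (see \cite{Pra} or \cite[Chapter 6]{vdPS}). The first
statement of Lemma \ref{lem:scalar} then removes the entries above the diagonal, by a unipotent
transformation over $\widehat\cA$.

For $\ep=0$, the next proposition is the theorem of Birkhoff and Trjitzinsky \cite{BT} on the
positive integers. We prove it by the Levinson method, as in \cite{BL}.

\begin{prop}\label{prop:asym}
Let $A=\sum_jA_j\ep^j\in GL_r(\C(x)[[\ep]])$. Let $\hat g$ be a type of $A_0$, and let
$g=\mathrm{diag}(g_1,\dots,g_r)$ be a lift of $\hat g$ to $\cA$. There exists
$H\in GL_r(\cA[[\ep]])$ such that $AH=\sg(H)g$.
\end{prop}

\begin{proof}
Lift the matrix given by the definition of a type to $H'\in GL_r(\cA)$. Then
$\sg(H')^{-1}A_0H'=g+\Phi$, with $\Phi$ flat. The matrix $H_0=H'(1+T)$ satisfies
$A_0H_0=\sg(H_0)g$ if and only if
\[
\sg(T_{ab})-(g_a/g_b)T_{ab}=\big(\Phi(1+T)g^{-1}\big)_{ab}\quad\text{for all }a,b.
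\]
Apply to each entry the operator $\Gamma$ attached to $g_a/g_b$, with a common $M_0$. We obtain a
fixed point equation on the Banach space of matrices with $\|T\|_{M_0}<\infty$. As $\Phi$ is flat
and $g^{-1}$ has polynomial growth, it is a contraction when $n_1$ is large. For the fixed point
$T$, the right-hand side above is flat, hence so is $T$. Thus $H_0\in GL_r(\cA)$.

Now $\sg(H_0)^{-1}AH_0=g+\sum_{j\geq1}\Phi_j\ep^j$, where the $\Phi_j$ have entries in $\cA$. We
look for $H=H_0(1+\sum_{j\geq1}T_j\ep^j)$. The equations are
\[
\sg(T_j)g-gT_j=\Phi_j+\sum_{0<i<j}\Phi_iT_{j-i},
\]
and the third statement of Lemma \ref{lem:scalar} solves them by induction on $j$.
\end{proof}

\subsection{Prolongations and generic points}

Let $\om$ be a nonprincipal ultrafilter on $\N$. We write $S_\om$ for the ultrapower of a ring
$S$, and $u\mapsto u(\om)$ for the natural morphism $\Seq_K\to K_\om$. Thus $u(\om)=0$ if and only
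if $Z(u)\in\om$. The field $K_\om$ is algebraically closed. Let $E_\om=K\cdot k_\om\subset K_\om$
be the compositum of $K$ and $k_\om$. It contains the image of $K(x)$, and the image of $R_B$ for
every system $B$ over $k(x)$.

\begin{prop}\label{prop:generic}
Let $Y\in GL_r(\Seq_K)$ be a fundamental matrix of $A$. Then $\td(Y(\om)/E_\om)\geq\dim N_A$ for
every nonprincipal ultrafilter $\om$.
\end{prop}

\begin{proof}
Set $d=\dim N_A$, $\K=\C((\ep))$ and $\Omega=\C_\om$. We shall use repeatedly that, for an
extension of fields $C/C'$, the fields $C$ and $C'((\ep))$ are linearly disjoint over $C'$ in
$C((\ep))$.

\medskip\noindent\emph{Step 1: expansion along an arc.}
There is a subring $\cO\subset K$, which is the local ring of a $k$-variety at a smooth closed
point, and a monic polynomial $q\in\cO[x]$, such that $A$ and $A^{-1}$ have entries in
$\cO[x,1/q]$. Let $t_1,\dots,t_m$ be local parameters of $\cO$. Sending them to elements of
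$\ep k[[\ep]]$ that are algebraically independent over $k$, we get a $k$-homomorphism
$\iota:\cO\to k[[\ep]]$. It is injective, because $\cO$ is a domain algebraic over
$k[t_1,\dots,t_m]$.

For $n$ at least some $n_0$, the element $q(n)$ is a unit of $\cO$. The statement does not depend
on the choice of $Y$, so we may assume that $Y(n_0)=1$. Then $Y(n)\in GL_r(\cO)$ for $n\geq n_0$.
Applying $\iota$, we obtain
\[
\iota A=\sum_jA_j\ep^j\in GL_r(k(x)[[\ep]]),\qquad
\cY=\iota Y\in GL_r(\Seq_k[[\ep]]),\qquad\sg\cY=(\iota A)\cY.
\]
Let $g$ and $H$ be given by Proposition \ref{prop:asym} for $\iota A$. Let $e$ be an invertible
diagonal matrix of sequences with $\sg e=ge$. Then $He$ is another fundamental matrix, so that
\begin{equation}\label{eq:factor}
\cY=H\,e\,c,\qquad\text{with }c\in GL_r(\C[[\ep]]).
\end{equation}

\medskip\noindent\emph{Step 2: the formal solution.}
Let $\cC$ be the field of rational functions in $z_1,\dots,z_r$ over the fraction field of
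$\widehat\cA$, with $\sg z_i=\hat g_iz_i$. Put $z=\mathrm{diag}(z_1,\dots,z_r)$. Then
$\hat Y=\hat Hz=\sum_j\hat Y_j\ep^j$ is a fundamental matrix of $\iota A$ in the difference field
$\cC((\ep))$. We claim that
\begin{equation}\label{eq:formal}
\td(\hat H/\K\,\cC)=\td(\hat Y/\K\,\cC)\geq d.
\end{equation}

The $j$-th prolongation of $\iota A$ at $\ep=0$ is the block lower triangular system
$B_j=(A_{a-b})_{0\leq b\leq a\leq j}$. Its coefficients lie in $k(x)$, and
$W_j=(\hat Y_{a-b})_{0\leq b\leq a\leq j}$ is a fundamental matrix of it. Let $\cC_j\subset\cC$ be
the field generated over $\C(x)$ by the entries of $\hat Y_0,\dots,\hat Y_j$.

We apply Lemma \ref{lem:lower} to $\hat Y$ and $W_j$. To do so we replace $\K$ and $\cC((\ep))$ by
the corresponding fields of Puiseux series, which does not affect transcendence degrees. In view
of Remark \ref{rmk:base}, we get
\[
\td(\hat Y/\K\,\cC_j)\geq\dim N_{A|B_j}\geq d\quad\text{for all }j.
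\]
Hence $\td(\hat Y/\K\,\cC_\infty)\geq d$, where $\cC_\infty=\bigcup_j\cC_j$. Now
$\cC_\infty((\ep))$ contains $\K\,\cC_\infty$ and the entries of $\hat Y$, and it is linearly
disjoint from $\cC$ over $\cC_\infty$. This proves \eqref{eq:formal}.

\medskip\noindent\emph{Step 3: evaluation at $\om$.}
Choose entries $\eta_1,\dots,\eta_d$ of $H$ such that the $\hat\eta_i$ are algebraically
independent over $\K\,\cC$. We evaluate elements of $\Seq_\C[[\ep]]$ at $\om$ coefficientwise, and
we show that the $\eta_i(\om)\in\Omega[[\ep]]$ are algebraically independent over $\K\,\Omega$.

Suppose not. After clearing denominators, we get a relation $\sum_{\nu=1}^sc_\nu f_\nu(\om)=0$,
where the $c_\nu\in\Omega$ are not all zero and
\[
f_\nu=b_\nu\,\eta^{\beta_\nu}\in\cA[[\ep]].
\]
Here the $b_\nu$ belong to a fixed $\C$-basis of $\C[[\ep]]$, the $\beta_\nu$ are multi-indices,
and the pairs $(b_\nu,\beta_\nu)$ are distinct. Since $\K$ and $\cC$ are linearly disjoint over
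$\C$, the $\hat f_\nu$ are linearly independent over $\cC$. So the matrix formed by the
coefficients of the $f_\nu$ in $\ep$ has an $s\times s$ minor $\delta\in\cA$ with
$\hat\delta\neq0$. By \eqref{eq:nonzero}, $\delta(\om)\neq0$. This contradicts the relation.

Thus $\td(H(\om)/\K\,\Omega)\geq d$. In \eqref{eq:factor}, the entries of $e(\om)$ lie in $\Omega$
and those of $c$ lie in $\K$. Therefore
\begin{equation}\label{eq:arc}
\td(\cY(\om)/\K\,\Omega)\geq d.
\end{equation}

\medskip\noindent\emph{Step 4: return to $K$.}
Taking the ultrapower of each coefficient of $\iota$ gives a ring morphism
$\cO_\om\to\Omega[[\ep]]$. It sends $Y(\om)$ to $\cY(\om)$. It maps $\cO\otimes_kk_\om$
injectively into $\K\,\Omega$, because $k[[\ep]]\otimes_kk_\om\to k_\om[[\ep]]$ is injective. So a
nontrivial relation over $\cO\otimes_kk_\om$ among entries of $Y(\om)$ gives a nontrivial relation
over $\K\,\Omega$ among the same entries of $\cY(\om)$.

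By \eqref{eq:arc}, we obtain $\td(Y(\om)/K_1k_\om)\geq d$, where $K_1$ is the fraction field of
$\cO$. Finally, $(K_1)_\om$ contains $K_1k_\om$ and the entries of $Y(\om)$, and it is linearly
disjoint from $K$ over $K_1$. Hence $\td(Y(\om)/E_\om)\geq d$.
\end{proof}

\subsubsection{Consequences for zero sets}\label{subsubsec:zeros}

\begin{thm}\label{thm:main}
Let $A\in GL_r(K(x))$. For all $u\in R_A$ and $g\in N_A$, the sets $Z(u)$ and $Z(g(u))$ differ by
a finite set.
\end{thm}

\begin{proof}
As $N_A$ is a group, it is enough to prove that $Z(u)\smallsetminus Z(g(u))$ is finite. If it is
not, choose a nonprincipal ultrafilter $\om$ containing it.

Let $B$ be as in Definition \ref{defn:iso}, and let $W$ be a fundamental matrix of $B$ in
$\Seq_k$. The pair $(Y(\om),W(\om))$ is a $K_\om$-point of the torsor $X_{A\oplus B}$. The fiber
$V\subset GL_r$ of this torsor over $W(\om)$ is defined over $E_\om$, and over $K_\om$ it is equal
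to $Y(\om)N_{A|B}$.

Let $V'\subset V$ be the Zariski closure of $Y(\om)$ over $E_\om$. Over $K_\om$, it is
equidimensional, of dimension at least $\dim V$ by Proposition \ref{prop:generic}. So it is a
union of components of $V$. As it passes through $Y(\om)$, it contains $Y(\om)N_A$.

Write $u=F(Y)$, where $F$ is a regular function on $GL_r$ over $K(x)$. Since $u(\om)=0$, the
function $F$ vanishes on $V'$, and in particular at $Y(\om)g$. This means that $g(u)(\om)=0$,
against the choice of $\om$.
\end{proof}

\begin{cor}\label{cor:SML}
Let $A\in GL_r(K(x))$ and $l=[G_A:G_A^\circ]$.
\begin{enumerate}
\item If every element of $R_A^\iso$ has the SML property, then so does every $u\in R_A$. More
precisely, on each class modulo $l$, the sequence $u$ is eventually zero or eventually nonzero.
\item If $A$ has no isotrivial part, this conclusion holds unconditionally.
\item If $A$ is the companion system of an operator $L$, and $N_A$ is irreducible, then every
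nonzero solution of $L$ has finitely many zeros.
\end{enumerate}
\end{cor}

\begin{proof}
1. Suppose that $u$ has infinitely many zeros in $i+l\N$, and let $\om$ be a nonprincipal
ultrafilter containing the set of these zeros. Let $\mathfrak p\subset R_A$ be the kernel of
evaluation at $\om$, and let $\mathfrak p_0=\mathfrak p\cap R_A^\iso$.

An element $w\in\mathfrak p_0$ has infinitely many zeros, so it vanishes eventually on a
progression, of difference $l'$ say. Then $w\,\sg(w)\cdots\sg^{l'-1}(w)=0$, and $w$ is a zero
divisor in $R_A^\iso$. As this ring is reduced and Noetherian, $\mathfrak p_0$ is a minimal prime.
So $R_A^\iso/\mathfrak p_0$ has transcendence degree $\dim G_A-\dim N_A$ over $K(x)$.

This quotient is contained in $E_\om$. By Proposition \ref{prop:generic}, $R_A/\mathfrak p$ has
transcendence degree at least $\dim G_A$, and $\mathfrak p$ is a minimal prime. Since
$\mathbf 1_i\notin\mathfrak p$, we get $\mathfrak p=(1-\mathbf 1_i)R_A$. Hence $\mathbf 1_iu=0$.

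2. The elements of $\bigoplus_iK(x)\mathbf 1_i$ have the SML property.

3. The $N_A$-conjugates of a nonzero solution $u$ span the space of all solutions. By Theorem
\ref{thm:main}, the first row of $Y(n)$ vanishes for all but finitely many $n\in Z(u)$. But $Y(n)$
is invertible for large $n$.
\end{proof}

We can now answer the two other questions of \cite{Wib} for these systems.

\begin{cor}
Suppose that $A$ has no isotrivial part.
\begin{enumerate}
\item The total ring of fractions of $R_A$ embeds in $\Seq_K$. In other words, $A$ has a
Picard--Vessiot extension in the ring of sequences.
\item Let $\varphi(x,v)=(x+1,A(x)v)$, and let $P\in\N\times K^r$ be a point with well-defined
orbit. For every closed subvariety $V\subset\mathbb A^1\times\mathbb A^r$, the set
$\{n:\varphi^n(P)\in V\}$ is the union of finitely many arithmetic progressions and a finite set.
\end{enumerate}
\end{cor}

\begin{proof}
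By Corollary \ref{cor:SML}, an element of $R_A$ that is not a zero divisor has finitely many
zeros, so it is a unit of $\Seq_K$. Up to a shift of the index, the equations of $V$ evaluated
along the orbit of $P$ are elements of $R_A$.
\end{proof}

\section{Zeros and Galois conjugation}

\subsection{Common zeros of equations of the same type}

From now on $K=\C$ and $r\geq2$. An automorphism $\tau$ of $\C$ acts on the coefficients of
operators and, termwise, on sequences. If $u$ is a solution of $L$, then $u^\tau$ is a solution
of $L^\tau$, and $Z(u^\tau)=Z(u)$.

\begin{defn}
A subfield $k_0\subset\C$ is a \emph{field of exponents} of $L$ if the operators $L^\tau$, for
$\tau\in\Aut(\C/k_0)$, all have a type in common.
\end{defn}

\begin{rmk}\label{rmk:type}
A field containing the coefficients of $L$ is a field of exponents, but there are often much
smaller ones. Suppose that $a_i=\chi_ix^d+\psi_ix^{d-1}+\cdots$, and that
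$\chi(T)=\sum\chi_iT^i$ has $r$ distinct nonzero roots $\lambda_j$. Let $\psi(T)=\sum\psi_iT^i$.
By the classical formal reduction \cite{Bir}, the operator $L$ has the type
\[
\hat g_j=\lambda_j\Big(1+\frac{\rho_j}x\Big),\qquad
\rho_j=-\frac{\psi(\lambda_j)}{\lambda_j\chi'(\lambda_j)},
\]
with a matrix $\hat H\in GL_r(\C[[1/x]])$. So the $\chi_i$ and the $\psi_i$ generate a field of
exponents, whatever the other coefficients are.
\end{rmk}

\begin{thm}\label{thm:common}
Let $L_1,\dots,L_r$ be operators of order $r$ with a type in common, and let $A_1,\dots,A_r$ be
their companion systems. Suppose that $A_1\otimes\dots\otimes A_r$ is irreducible. If $u_i$ is a
nonzero solution of $L_i$, then $Z(u_1)\cap\dots\cap Z(u_r)$ is finite.
\end{thm}

\begin{proof}
By Proposition \ref{prop:asym}, $A_i$ has a fundamental matrix $H_ie$, where $H_i\in GL_r(\cA)$
and $e=\mathrm{diag}(e_1,\dots,e_r)$ does not depend on $i$. Let $(h_{i1},\dots,h_{ir})$ be the
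first row of $H_i$. Then
\[
u_i=\sum_jc_{ij}h_{ij}e_j,\qquad\text{with }(c_{i1},\dots,c_{ir})\in\C^r\smallsetminus\{0\}.
\]
For $I\subset\{1,\dots,r\}$, let $J(I)$ be the set of $j$ such that $c_{ij}\neq0$ for some
$i\in I$. Choose a nonempty set $I$ that is minimal with $|J(I)|\leq|I|$, and write $J=J(I)$. By
minimality, $|J|=|I|$ and Hall's marriage condition holds. So there is a bijection $\pi:I\to J$
with $c_{i\pi(i)}\neq0$ for all $i\in I$.

Let $\delta=\det(c_{ij}h_{ij})_{i\in I,j\in J}\in\cA$. At a large common zero $n$ of the $u_i$,
this matrix annihilates the nonzero vector $(e_j(n))_{j\in J}$, so that $\delta(n)=0$. By
\eqref{eq:nonzero}, it remains to prove that $\hat\delta\neq0$.

Let $\cC$ and $z$ be as in Step 2 of the proof of Proposition \ref{prop:generic}. Then
$\hat Y=\bigotimes_{i\in I}\hat H_iz$ is a fundamental matrix over $\cC$ of the system
$D=\bigotimes_{i\in I}A_i$. This system is irreducible, being a tensor factor of an irreducible
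one. Expanding the determinant, we see that $\hat\delta\prod_{j\in J}z_j$ is the first coordinate
of $\hat Y\gamma$, for a complex vector $\gamma$. The existence of $\pi$ shows that $\gamma\neq0$.

The row vectors $\ell$ over $\C(x)$ such that $\ell\hat Y\gamma=0$ form a proper subspace, which
is stable under $\ell\mapsto\sg(\ell)D$. It is therefore zero, and $\hat\delta\neq0$.
\end{proof}

Applying the theorem to conjugates of a single solution, we obtain:

\begin{cor}\label{cor:conj}
Let $k_0$ be a field of exponents of an operator $L$ of order $r$. Suppose that there are
$\tau_1,\dots,\tau_r\in\Aut(\C/k_0)$ such that the tensor product of the $L^{\tau_i}$ is
irreducible. Then every nonzero solution of $L$ has finitely many zeros.
\end{cor}

\subsection{Equations with large Galois group}

We say that the Galois group $G$ of $L$ is \emph{large} if the derived group $S$ of $G^\circ$ is
almost simple and acts irreducibly on $\C^r$. This is the case if $G\supset SL_r$. The
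\emph{adjoint module} $\ad L$ is then the difference module attached to the representation of $G$
on $\Lie S$. When $G\supset SL_r$, it is the module of traceless endomorphisms.

\begin{thm}\label{thm:large}
Let $L$ be an operator of order $r$ with large Galois group, and let $k_0$ be a field of exponents
of $L$. Suppose that a nonzero solution of $L$ has infinitely many zeros. Then:
\begin{enumerate}
\item the module $\ad L$ is defined over $\overline\Q(x)$;
\item its conjugates under $\Aut(\C/k_0)$ fall into at most $r-1$ isomorphism classes.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $A$ be the companion system, and let $B$ be as in Definition \ref{defn:iso}. By the third
statement of Corollary \ref{cor:SML}, the normal subgroup $N_{A|B}$ does not contain $S$. So
$N_{A|B}\cap S$ is finite. The commutators of $N_{A|B}$ with $S$ lie in this intersection, and $S$
is connected, hence $N_{A|B}$ centralizes $S$.

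Therefore the representation of $G_{A\oplus B}$ on $\Lie S$ factors through $G_B$. It is
irreducible, and $G_B$ is defined over the algebraically closed field $k$, so it is defined over
$k$. It corresponds to a module over $k(x)$, whose extension to $\C(x)$ is $\ad L$.

2. We follow the Goursat--Kolchin--Ribet argument \cite[\S1.8]{Kat}. Suppose that $L$ has
conjugates $L_1,\dots,L_r$ over $k_0$ whose adjoint modules are pairwise non-isomorphic. Let $G_i$
and $S_i$ be the corresponding groups, and let $\widetilde G\subset\prod G_i$ be the Galois group
of the direct sum. It is reductive, since it maps onto each of the reductive groups $G_i$.

The derived algebra of $\Lie\widetilde G$ is semisimple and maps onto $\Lie S_i$. So exactly one
of its simple ideals, say $\mathfrak s_i$, acts nontrivially on the $i$-th copy of $\C^r$. This
ideal is stable under $\widetilde G$, and isomorphic to $\Lie S_i$ as a representation. By our
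assumption, the $\mathfrak s_i$ are distinct. Then $\bigoplus_i\mathfrak s_i$ acts irreducibly on
$(\C^r)^{\otimes r}$, and we contradict Corollary \ref{cor:conj}.
\end{proof}

\begin{rmk}
Suppose that $G$ is large and $G^\circ=S$. The first part of the proof shows that $L$ has no
isotrivial part as soon as $\ad L$ is not defined over $\overline\Q(x)$. All polynomial
expressions in the solutions of $L$ then have the SML property.
\end{rmk}

\subsection{A criterion on the singularities}

Let $L=\sum_{i=0}^ra_i\sg^i$. We call $\alpha\in\C$ a \emph{simple singularity} of $L$ if it is a
simple root of $a_0a_r$, and the only root of $a_0a_r$ in $\alpha+\Z$.

\begin{lemma}\label{lem:local}
Let $A$ be the companion system of $L$. Suppose that $G_A^\circ$ is irreducible and that $\alpha$
is a simple singularity of $L$. Let $B$ be a system such that $B$ and $B^{-1}$ have no pole in
$\alpha+\Z$. Then $N_{A|B}^\circ$ is irreducible.
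\end{lemma}

\begin{proof}
Let $D=A\oplus B$ and $N=N_{A|B}$. For $\beta\in\C$, let $X(\beta)$ be the set of points of $X_D$
with values in $\C((\xi))$, where $\C(x)$ is embedded by $x\mapsto\beta+\xi$. As the ideal of
$X_D$ is $\sg$-stable, $D(\beta+\xi)X(\beta)\subset X(\beta+1)$. The torsor $X_D$ spreads out to a
smooth scheme with nonempty fibers over an open subset of the affine line. By Hensel's lemma,
$X(\beta)$ contains a matrix invertible over $\C[[\xi]]$, for all but finitely many $\beta$.

Choose such matrices $P^\pm\in X(\alpha\pm j)$, for a large integer $j$. Then
\[
(\gamma_A,\gamma_B)=(P^+)^{-1}D(\alpha+j-1+\xi)\cdots D(\alpha-j+\xi)P^-\in G_D(\C((\xi))).
\]
All the factors are invertible over $\C[[\xi]]$, except for the block $A(\alpha+\xi)$. In
particular $\gamma_B\in G_B(\C[[\xi]])$. The morphism $G_D\to G_B$ is smooth and surjective, so
$\gamma_B$ lifts to $G_D(\C[[\xi]])$. Dividing by this lift, and then by an element of $N(\C)$, we
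get a point $\nu\in N^\circ(\C((\xi)))$ with the same elementary divisors as $A(\alpha+\xi)$.

Now $\det A=\pm a_0/a_r$, and $a_rA$ and $a_0A^{-1}$ are polynomial matrices. So, after replacing
$\nu$ by its inverse if necessary, $\nu$ has entries in $\C[[\xi]]$ and $\det\nu$ has a simple
zero. Hence $\nu(0)$ has corank $1$. Moreover, it belongs to the linear span of $N^\circ(\C)$.

The group $N^\circ$ is normal in the connected irreducible group $G_A^\circ$. By Clifford's
theorem, $\C^r$ is a sum of $s$ copies of a single irreducible $N^\circ$-module. The corank of
every element of the span of $N^\circ(\C)$ is then divisible by $s$. So $s=1$.
\end{proof}

\begin{cor}\label{cor:sing}
Let $L$ be an operator of order $r$ whose Galois group has an irreducible identity component, and
let $\alpha$ be a simple singularity of $L$. Suppose that one of the following holds:
\begin{enumerate}
\item $\alpha$ is transcendental;
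\item $\alpha$ is algebraic of degree greater than $(r-1)\deg(a_0a_r)$ over a field of exponents
$k_0$ of $L$.
\end{enumerate}
Then every nonzero solution of $L$ has finitely many zeros.
\end{cor}

\begin{proof}
In the first case, Lemma \ref{lem:local} applies to every system $B$ over $k(x)$. So $N_A$ is
irreducible, and we conclude by Corollary \ref{cor:SML}.

In the second case, the conjugates of $\alpha$ over $k_0$ are pairwise incongruent modulo $\Z$,
since its minimal polynomial is not invariant under a nonzero translation. We can therefore choose
$\tau_1,\dots,\tau_r\in\Aut(\C/k_0)$ successively, in such a way that $\tau_i(\alpha)$ is not
congruent modulo $\Z$ to a root of $(a_0a_r)^{\tau_j}$ for any $j<i$. Let $A_i$ be the companion
system of $L^{\tau_i}$.

By Lemma \ref{lem:local}, the Galois group of $A_1\oplus\dots\oplus A_i$ has a subgroup that acts
irreducibly on the last summand and trivially on the others. So a subrepresentation of
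$(\C^r)^{\otimes i}$ has the form $U\otimes\C^r$, where $U$ is a subrepresentation of
$(\C^r)^{\otimes(i-1)}$. By induction, $A_1\otimes\dots\otimes A_r$ is irreducible, and Corollary
\ref{cor:conj} applies.
\end{proof}

\begin{exa}
Let $\chi=\sum_{i=0}^r\chi_iT^i\in\Q[T]$ have $r$ distinct nonzero roots, no quotient of two of
which is a root of unity. Let $\alpha\in\C\smallsetminus\Q$, and consider the recurrence
\begin{equation}\label{eq:example}
\sum_{i=0}^r\chi_i\Big(n^2+\frac irn+\gamma_i\Big)u(n+i)=0,
\end{equation}
where $\gamma_0=-\alpha^2$, $\gamma_r=0$, and $\gamma_1,\dots,\gamma_{r-1}$ are arbitrary complex
numbers. \emph{If $\alpha$ is transcendental, or algebraic of degree greater than $4(r-1)$, then
every nonzero solution of \eqref{eq:example} has finitely many zeros.}

Indeed, $a_0a_r=\chi_0\chi_r\,x(x+1)(x^2-\alpha^2)$, so $\alpha$ is a simple singularity. By
Remark \ref{rmk:type}, $\Q$ is a field of exponents, and $\rho_j=-1/r$ for all $j$. It remains to
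check that $G_A^\circ$ is irreducible.

Suppose first that $A$ is reducible. Then there are $0<s<r$, a polynomial vector $v$ with coprime
entries, and $b\in\C(x)^*$, such that $(\Lambda^sA)v=b\,\sg(v)$. The zeros and poles of $b$ belong
to $\{0,-1,\pm\alpha\}$. Writing $v=(\Lambda^s\hat H)w$ and considering a nonzero coordinate of
$w$, we find
\[
b=\lambda\Big(1+\frac{m-s/r}x+\cdots\Big),\qquad\text{with }\lambda\in\C^*,\ m\in\Z.
\]
Hence $s/r\in\Z+\Z\alpha$, which is impossible.

Suppose now that $G_A$ is irreducible and that $G_A^\circ$ is not. The cyclic group
$G_A/G_A^\circ$ acts on the commutant of $G_A^\circ$, which has dimension greater than $1$, and it
fixes only the scalars. An eigenvector with nontrivial character gives an equivalence
$\sg(P)A=\zeta AP$ over $\C(x)$, for a root of unity $\zeta\neq1$. The leading coefficient of $P$
at infinity shows that $A(\infty)$ and $\zeta A(\infty)$ have a common eigenvalue. This
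contradicts the choice of $\chi$.
\end{exa}

\begin{rmk}
In every degree, one can choose $\chi$ with all its roots on the unit circle. Then
\eqref{eq:example} and each of its conjugates have a basis of solutions asymptotic to the
$\lambda_j^nn^{-1/r}$, none of which dominates. Moreover $a_r$ has a root modulo every prime, so
the method of \cite{BBY} does not apply either. On the other hand, our argument says nothing when
$\alpha^2$ and all the $\gamma_i$ are rational. The equation then has neither a parameter to
differentiate nor a conjugate other than itself, and we leave Rubel's question open in that case.
\end{rmk}

\end{document}
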